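\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture*}{Conjecture}

\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\lcc}{lcc}
\newcommand{\Gb}{\overline{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\nul}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Local Clique Cover Number of Complementary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\it local clique cover number} $\lcc(G)$ is the least $p$ such that the
edges of $G$ can be covered by cliques with no vertex in more than $p$ of them.
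Equivalently, it is the least $p$ such that $G$ is the intersection graph of
sets of size at most $p$.  Let $G$ have $n$ vertices, independence number
$\alpha$, and clique number $\omega$.  We obtain three results.
(1) Always $\lcc(G)\le(n+1+\alpha-\omega)/2$.
(2) Always $\lcc(G)+\lcc(\Gb)\le n$, as conjectured by Javadi, Maleki, and
Omoomi in 2012; for $n\ge3$, every pair of positive integers with sum $n$ occurs.
(3) For $n\ge2$, equality holds in Davoodi's bound $\lcc(G)+\chi(G)\le n+1$ if
and only if $G$ has a dominating vertex and $\chi(G)+\chi(\Gb)=n+1$.
\end{abstract}

\section{Introduction}

Every graph can be described by giving its vertices finite sets that intersect
exactly when the vertices are adjacent.  Erd\H{o}s, Goodman, and
P\'osa~\cite{EGP} translated such representations into the language of cliques.
The vertices receiving a given element form a clique, and each edge lies in one
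of these cliques.  We call a family of cliques containing all the edges a
{\it cover}; cliques with one vertex are allowed.

The {\it valency} of a vertex in a cover is the number of members containing
it, which is the size of its set in the corresponding representation.  The
{\it local clique cover number} $\lcc(G)$ is the minimum, over all covers of
$G$, of the largest valency.  Poljak, R\"odl, and Turz\'ik~\cite{PRT} showed
that computing it is NP-hard.  Javadi, Maleki, and Omoomi~\cite{JMO} studied it
on claw-free graphs, and F\"uredi and Kantor~\cite{FK} studied the closely
related Kneser rank on random graphs.

Nordhaus and Gaddum~\cite{NG} proved that $\chi(G)+\chi(\Gb)\le n+1$ for every
$n$-vertex graph $G$, where $\Gb$ is the complement of $G$.  The analogous
problem for the number of cliques in a cover was solved asymptotically by
de~Caen, Erd\H{o}s, Pullman, and Wormald~\cite{CEPW} and exactly for large $n$
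by Pyber~\cite{Pyb}.  For the local parameter, Javadi, Maleki, and Omoomi
proposed the following in 2012 (see~\cite{BDGT}).

\begin{conjecture*}
If $G$ has $n$ vertices, then $\lcc(G)+\lcc(\Gb)\le n$.
\end{conjecture*}

Bujt\'as, Davoodi, Gy\H{o}ri, and Tuza~\cite{BDGT} verified the conjecture for
graphs with independence number $2$ and for graphs whose degrees differ by at
most $1$.  They also noted that applying it to $G$ plus an isolated vertex would
give $\lcc(G)+\chi(G)\le n+1$, and they proved this weaker inequality for
claw-free graphs.  Davoodi~\cite{Dav} recently proved the weaker inequality for
all graphs.  He showed that equality in it requires a dominating vertex and left
open the characterization of equality.  Adding his bounds for $G$ and $\Gb$ gives
$2n+2-\chi(G)-\chi(\Gb)$, which always exceeds $n$ and can be $2n-O(\sqrt n)$.

We prove the conjecture for all graphs.  Write $n$, $\alpha$, and $\omega$ for
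the order, independence number, and clique number of $G$, and let
\[
g(G)=n+1-\alpha-\omega\qquad\text{and}\qquad
\beta(G)=\frac{n+1+\alpha-\omega}2=\alpha+\frac{g(G)}2 .
\]
We call $g(G)$ the {\it gap} of $G$.  It is nonnegative, since a clique and an
independent set share at most one vertex.  Note that $g(\Gb)=g(G)$ and
$\beta(G)+\beta(\Gb)=n+1$.

In Section 2 we prove that $\lcc(G)\le\beta(G)$.  This strengthens the
inequality $\lcc(G)+\chi(G)\le n+1$ and leaves the conjecture short by only $1$.
Say that $G$ is {\it tight} if $\lcc(G)=\beta(G)$; what remains is to show that
$G$ and $\Gb$ are not both tight.  Section 3 constructs some special covers from
matchings, and Section 4 uses them to show that a tight graph with
$\alpha\ge\omega$ has gap $0$ or $2$.  In Section 5 we complete the proof of the
conjecture and solve Davoodi's equality problem.

Our graphs are finite and simple, and $n\ge1$.  We write $N(v)$ for the
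neighborhood of $v$ and $N[v]$ for $N(v)\cup\{v\}$.  For an induced subgraph $R$,
let $N_R(v)=N(v)\cap V(R)$ and $d_R(v)=|N_R(v)|$.  A vertex is {\it dominating}
if it is adjacent to all others.  The maximum size of a matching in $R$ is
$\nu(R)$.  For $X\subseteq V(G)$, let $\theta(X)$ be the least number of cliques
that partition $X$, and let $\theta(G)=\theta(V(G))=\chi(\Gb)$.

We begin with an estimate for $\theta$ that will be applied to parts of
neighborhoods.

\begin{lemma}[\rm Partition Bound]\label{partition}
Let $K$ be a clique in $G$, let $X\subseteq V(G)$, and let $J$ be the set of
vertices of $X-K$ missed by some maximal matching $M$ of $G[X-K]$.  Let $\eps=1$
if some vertex of $X\cap K$ has no neighbor in $J$, and otherwise let $\eps=0$.
The set $X$ contains an independent set of size $|J|+\eps$, and
\[
2\theta(X)\le |X-K|+|J|+2\eps .
\]
\end{lemma}
\begin{proof}
Since $M$ is maximal, $J$ is independent, and the first claim follows.  Partition
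$X-K$ into the edges of $M$ and the single vertices of $J$; this uses
$(|X-K|+|J|)/2$ cliques.  If $\eps=1$, then add the clique $X\cap K$.  If
$\eps=0$, then put each vertex of $X\cap K$ with one of its neighbors in $J$.
\end{proof}

Taking $X=V(G)$ and $|K|=\omega$ gives a known bound, usually stated for the
chromatic number (see Brigham and Dutton~\cite{BD} and Schiermeyer~\cite{Sch}).

\begin{corollary}\label{theta}
Every graph $G$ satisfies $\theta(G)\le\beta(G)$ and $\chi(G)\le\beta(\Gb)$.
\qed
\end{corollary}

\section{Bounds from Cliques and Independent Sets}

Whenever a graph $G$ is under discussion, $K$ denotes a maximum clique of $G$,
chosen arbitrarily, $R$ denotes $G-K$, and $m=|V(R)|$.  Thus
\begin{equation}\label{m}
m=\alpha-1+g(G)\qquad\text{and}\qquad 2\beta(G)=m+\alpha+1 .
\end{equation}
We build covers of $G$ in two ways.  The first starts from a cover of $R$.

\begin{lemma}[\rm Lifting Lemma]\label{lift}
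Let $\cF$ be a cover of $R$, and let each $u\in K$ select a subfamily $\cF_u$
whose union is $N_R(u)$.  Let $U$ be a subset of $K$ such that
$\cF_u\cap\cF_v\ne\nul$ whenever $u\in U$ and $v\in K-\{u\}$.  There is a cover
of $G$ in which each vertex of $R$ has the same valency as in $\cF$, each
$u\in U$ has valency $|\cF_u|$, and each $u\in K-U$ has valency $|\cF_u|+1$.
\end{lemma}
\begin{proof}
Enlarge each member of $\cF$ by the vertices that select it.  The resulting
cliques cover all edges having an endpoint in $V(R)\cup U$.  Add the clique $K-U$.
\end{proof}

When applying this lemma, we take $U=\nul$ unless another set is named.

\begin{observation}\label{indep}
If $J$ is an independent set of size $\alpha$ in $R$, then every vertex of $K$
has a neighbor in $J$.  Suppose also that $N_R(u)\subseteq J$ for all $u\in K$
and that only singletons are selected.  We may then let $U$ consist of the
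vertices of $K$ adjacent to all of $J$, and every vertex of $K$ receives valency
at most $\alpha$.
\end{observation}

\begin{lemma}\label{split}
If $R$ has no edges, then $\lcc(G)\le\alpha$.  Every tight graph with gap $0$ has
a dominating vertex.
\end{lemma}
\begin{proof}
Suppose that $R$ has no edges, so $m\in\{\alpha-1,\alpha\}$.  Lift the family of
all singletons of $R$.  All valencies are at most $m+1$, which suffices if
$m=\alpha-1$.  If $m=\alpha$, then use Observation~\ref{indep}.

If $g(G)=0$, then $m=\alpha-1$, so a maximum independent set contains $V(R)$.
If $G$ has no dominating vertex, then $m\ge1$ and each vertex of $K$ has at most
$m-1$ neighbors in $R$.  Lifting the singletons now yields $\lcc(G)\le m<\beta(G)$.
\end{proof}

The second construction restores the endpoints of an edge.  It was used
in~\cite{BDGT} and appears in this form in~\cite{Dav}.  For an edge $xy$ of $G$,
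define the {\it cost} at $x$ by
\[
c(x,y)=\theta(N(x)-N[y])+\max\{1,\theta(N(x)\cap N(y))\}.
\]

\begin{lemma}[\rm Extension Bound]\label{extend}
If $xy\in E(G)$, then
\[
\lcc(G)\le\max\{\lcc(G-x-y)+1,\;c(x,y),\;c(y,x)\}.
\]
\end{lemma}
\begin{proof}
Take smallest partitions of $N(x)-N[y]$, $N(y)-N[x]$, and $N(x)\cap N(y)$ into
cliques, and enlarge their members by $\{x\}$, $\{y\}$, and $\{x,y\}$,
respectively.  If $N(x)\cap N(y)=\nul$, then also take $\{x,y\}$.  These cliques
cover the edges at $x$ and $y$, and each other vertex lies in at most one of
them.  Add them to an optimal cover of $G-x-y$.
\end{proof}

The cost may be nearly twice $\theta(N(x))$, because $y$ splits $N(x)$ into two
sets that are partitioned separately.  We control it by the choice of the edge.

\begin{definition}
An edge $xy$ of $R$ is {\it light} if the subgraph induced by
$N_R(x)\cap N_R(y)$ has a maximal matching such that each vertex $z$ of this
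subgraph missed by the matching satisfies $d_R(z)\ge\max\{d_R(x),d_R(y)\}$.
A {\it part} of $R$ is a nonempty independent set $J$ whose vertices are adjacent
to all of $V(R)-J$.
\end{definition}

\begin{observation}\label{minsum}
An edge $xy$ of $R$ that minimizes $d_R(x)+d_R(y)$ is light.  Indeed, for a common
neighbor $z$ in $R$, comparing $xy$ with $zy$ and $xz$ gives $d_R(z)\ge d_R(x)$
and $d_R(z)\ge d_R(y)$.
\end{observation}

\begin{lemma}[\rm Light Edge Bound]\label{light}
If $xy$ is a light edge of $R$, then $c(x,y)\le\beta(G)$.  If equality holds, then
$N_R(x)\cap N_R(y)$ is a part of $R$ of size $m-d_R(x)$, and $y$ lies in an
independent set of size $\alpha-1$ in $R$.
\end{lemma}
\begin{proof}
Let $A=N(x)-N[y]$ and $B=N(x)\cap N(y)$, so $|A-K|+|B-K|=d_R(x)-1$.

Apply the Partition Bound (Lemma~\ref{partition}) to $A$, obtaining $J_A$ and
$\eps_A$.  Any independent set in $A$ extends by $y$, so
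$|J_A|+\eps_A\le\alpha-1$.  Therefore
\begin{equation}\label{A}
2\theta(A)\le|A-K|+\alpha,
\end{equation}
and equality requires $\eps_A=1$ and $|J_A|=\alpha-2$.

Apply the Partition Bound to $B$ with the matching that makes $xy$ light,
obtaining $J_B$ and $\eps_B$.  A vertex $z\in J_B$ has no neighbor in $J_B$, so
\begin{equation}\label{JB}
|J_B|\le m-d_R(z)\le m-d_R(x).
\end{equation}
Whether or not $J_B$ is empty, we have
\begin{equation}\label{B}
2\max\{1,\theta(B)\}\le|B-K|+|J_B|+2\le|B-K|+m-d_R(x)+2 .
\end{equation}
Summing (\ref{A}) and (\ref{B}) yields $2c(x,y)\le m+\alpha+1=2\beta(G)$.

Suppose that equality holds.  Now $J_A\cup\{y\}$ is the required independent set.
Also $|J_B|=m-d_R(x)\ge1$, so equality holds in (\ref{JB}) for all $z\in J_B$, and
$J_B$ is a part.  Since $B\ne\nul$, equality in (\ref{B}) requires $\eps_B=1$ and
makes the partition of $B$ in the proof of Lemma~\ref{partition} optimal.  In that
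partition the vertices of $J_B$ are singletons.  If the matching had an edge, then
we could merge it with one of these singletons.  Hence $B-K=J_B$.
\end{proof}

\begin{theorem}\label{main}
If $G$ has $n$ vertices, independence number $\alpha$, and clique number $\omega$,
then $\lcc(G)\le(n+1+\alpha-\omega)/2$.
\end{theorem}
\begin{proof}
We argue by induction on $n$.  If $R$ has no edges, then Lemma~\ref{split} applies,
since $\alpha\le\beta(G)$.  Otherwise $R$ has a light edge $xy$; let $G'=G-x-y$.
Since $G'$ contains $K$, we have $\omega(G')=\omega$.  Also
$\alpha(G')\le\alpha$, so $\lcc(G')\le\beta(G')\le\beta(G)-1$.  The Extension Bound
and the Light Edge Bound complete the proof.
\end{proof}

With Corollary~\ref{theta} and the identity $\beta(G)+\beta(\Gb)=n+1$, we obtain
two inequalities, the second of which is Davoodi's theorem.

\begin{corollary}\label{plusone}
Always $\lcc(G)+\lcc(\Gb)\le n+1$, with equality only if $G$ and $\Gb$ are tight.
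Also $\lcc(G)+\chi(G)\le n+1$, with equality only if $G$ is tight and
$\theta(\Gb)=\beta(\Gb)$.
\qed
\end{corollary}

\section{Covers from Matchings}

To improve on Theorem~\ref{main}, we seek covers of $R$ that lift well no matter
how $K$ is attached.  In this section $R$ may be any graph.

\begin{definition}
A {\it $(p,q)$-base} of $R$ is a cover with all valencies at most $p$ such that
every subset of $V(R)$ is a union of at most $q$ of its members.
\end{definition}

Families that generate all subsets by few unions were studied by Frein,
L\'ev\^eque, and Seb\H{o}~\cite{FLS}; here the members must also be cliques.
By the Lifting Lemma, $\lcc(G)\le p$ whenever $G-K$ has a $(p,p-1)$-base.
If a cover of an $m$-vertex graph includes all singletons and the edges of a
matching of size $s$, then every vertex subset is a union of at most $m-s$ members.

\begin{lemma}\label{grow}
If $R-v$ has a $(p,p-1)$-base, then $R$ has a $(p+1,p)$-base.
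\end{lemma}
\begin{proof}
The set $N_R(v)$ is a union of at most $p-1$ cliques, so it has a partition into
at most $p-1$ cliques.  Enlarge each by $v$, and add the resulting cliques and
$\{v\}$ to the base.
\end{proof}

\begin{lemma}[\rm Matching Bound]\label{matching}
If $R$ has $m$ vertices and a matching of size $s$, where $s\in\{2,3\}$, then $R$
has an $(m-s+1,m-s)$-base.
\end{lemma}
\begin{proof}
By Lemma~\ref{grow}, we may assume $m=2s$.  Let the matching be
$e_1,\ldots,e_s$, with $e_i=x_iy_i$.  We write cliques without braces or commas.
Say that $e_i$ and $e_j$ {\it clash} if exactly three edges join them.  If they do
not clash, then the edges joining them are covered by pairwise disjoint cliques:
at most two edges, or one triangle, or one $4$-clique.

Let $s=2$.  If $e_1$ and $e_2$ do not clash, then use those disjoint cliques,
$e_1$, $e_2$, and the singletons.  If they clash, with $y_1y_2\notin E(R)$, then
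use the singletons and $x_1y_1$, $x_2y_1$, $x_1x_2y_2$.  The valencies are at most
$3$, and each set of three or four vertices is a member or a member plus one
vertex.  In both cases we have a $(3,2)$-base.

Now let $s=3$.  Call $e_i$ {\it removable} if the edges joining it to the other
four vertices can be covered by cliques so that each endpoint of $e_i$ is in at
most two of them and each other vertex is in at most one.  Adding such cliques,
$e_i$, $\{x_i\}$, and $\{y_i\}$ to a $(3,2)$-base of $R-x_i-y_i$ yields a
$(4,3)$-base.  Hence we may assume that no $e_i$ is removable.

An edge that clashes with neither of the others is removable, so some edge, say
$e_1$, clashes with both.  Name the vertices so that $x_2$ and $x_3$ are adjacent
to both endpoints of $e_1$ and $y_1y_2\notin E(R)$.  Let $X$, $Y$, and $Z$ be the
sets of endpoints of $e_2$ whose neighborhoods in $e_3$ are $\{x_3\}$, $\{y_3\}$,
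and $\{x_3,y_3\}$, respectively.

{\it Case 1: $y_1y_3\notin E(R)$.}
If $y_2\notin X$, then the cliques $\{x_3,y_3,x_1\}\cup Z$, $\{x_3,y_1\}\cup X$,
and $\{y_3\}\cup Y$ make $e_3$ removable.  Thus $y_2x_3\in E(R)$ and
$y_2y_3\notin E(R)$, and by symmetry $y_3x_2\in E(R)$.  Now $\{y_1,y_2,y_3\}$ is
independent, and every $x_i$ is adjacent to every $y_j$.  Use the singletons, the
matching, and $x_1x_2y_3$, $x_1x_3y_2$, $x_2x_3y_1$, replacing the last by
$x_2y_1$ and $x_3y_1$ if $x_2x_3\notin E(R)$.

{\it Case 2: $x_1y_3\notin E(R)$.}
If $y_2\notin Z$, then the cliques $\{x_3,y_3,y_1\}\cup Z$, $\{x_3,x_1\}\cup X$,
and $\{y_3\}\cup Y$ make $e_3$ removable.  Thus $y_2$ is adjacent to $x_3$ and
$y_3$, and by symmetry $y_3x_2\in E(R)$.  The only nonadjacent pairs are $y_1y_2$,
$x_1y_3$, and possibly $x_2x_3$.  If $x_2x_3\notin E(R)$, then $R=K_{2,2,2}$; use
the singletons, the matching, and four edge-disjoint triangles.  Otherwise, use
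the singletons, the matching $\{x_1y_2,y_1y_3,x_2x_3\}$, and the cliques
$x_2x_3x_1y_1$ and $x_2x_3y_2y_3$.

In each case the valencies are at most $4$, and the cover includes all singletons
and a perfect matching, so it is a $(4,3)$-base.
\end{proof}

We will also need to know what $R$ looks like when the matching is missing.

\begin{lemma}\label{structure}
If $R$ has $m$ vertices, $\alpha(R)\le m-3$, and $\nu(R)\le2$, then $R$ contains a
triangle and an edge disjoint from it, or $R$ consists of $K_4$ or $C_5$ together
with isolated vertices.
\end{lemma}
\begin{proof}
No two vertices meet all edges, so by K\"onig's Theorem $R$ is not bipartite.  A
shortest odd cycle is induced and has length $3$ or $5$.  If the length is $5$,
then $R$ has no other edge, since such an edge would extend to a matching of size
$3$ using edges of the cycle.

Suppose that $abc$ is a triangle and that every edge meets every triangle.  Since
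no two of $a,b,c$ meet all edges, they have respective neighbors $a',b',c'$
outside the triangle.  Since $\nu(R)\le2$, we may assume $a'=b'$.  The edge $cc'$
meets the triangle $aba'$, so $c'=a'$, and $abca'$ is a clique.  An edge not in
this clique would miss one of its triangles.
\end{proof}

\section{Tight Graphs}

A tight graph has even gap, since $\beta(G)$ must be an integer.  We show that
from a tight graph with gap at least $4$ we can pass to one with gap exactly $4$,
which we can then cover directly.

\begin{observation}\label{descent}
Let $G$ be tight, and call an edge $xy$ of $R$ {\it cheap} if $c(x,y)$ and
$c(y,x)$ are both less than $\beta(G)$.  For such an edge, let $G'=G-x-y$.  The
Extension Bound and Theorem~\ref{main} give
\[
\beta(G)-1\le\lcc(G')\le\beta(G')\le\beta(G)-1 .
\]
Hence $G'$ is tight, $\alpha(G')=\alpha$, $\omega(G')=\omega$, and $g(G')=g(G)-2$.
\end{observation}

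\begin{lemma}\label{cheap}
If $G$ is tight and $g(G)\ge4$, then $R$ has a cheap edge.
\end{lemma}
\begin{proof}
Suppose not, so every light edge attains equality in the Light Edge Bound at one
of its endpoints.  Since $m>\alpha$, there is an edge in $R$.  Choose $xy\in E(R)$
to minimize $d_R(x)+d_R(y)$, with $c(x,y)=\beta(G)$.  Let $t=m-d_R(x)$.  By
Lemma~\ref{light}, the set $J=N_R(x)\cap N_R(y)$ is a part of size $t$, and $y$
lies in an independent set of size $\alpha-1$ in $R$.

Fix $z\in J$.  Since $d_R(z)=m-t=d_R(x)$, the edge $zy$ also has minimum degree
sum.  Hence $N_R(z)\cap N_R(y)$ is a part $J'$.  Note that $J'=N_R(y)-J$.  Since
$x\in J'$, we have $|J'|=m-d_R(x)=t$.  Let $S=V(R)-J-J'$, so $y\in S$.  By
Observation~\ref{minsum}, $2t=d_R(y)\le d_R(z)=t+|S|$, and hence $|S|\ge t$.

If $S$ is not independent, then let $uv$ minimize $d_R(u)+d_R(v)$ among the edges
within $S$.  The common neighborhood of $u$ and $v$ in $R$ contains $J\cup J'$.
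Extend a perfect matching between $J$ and $J'$ to a maximal matching of this
common neighborhood.  Each missed vertex lies in $S$, so its degree in $R$ is at
least $\max\{d_R(u),d_R(v)\}$.  Thus $uv$ is light.  Since $N_R(u)\cap N_R(v)$ is
not independent, Lemma~\ref{light} makes $uv$ cheap.

Hence $S$ is independent, and $R$ is complete tripartite with partite sets $J$,
$J'$, and $S$.  The independent set through $y$ gives $\alpha-1\le|S|\le\alpha$.
By (\ref{m}), $|S|=\alpha-1+g(G)-2t$.  Since $g(G)$ is even, $|S|=\alpha-1$ and
$g(G)=2t$.  In particular, $t\ge2$ and $\beta(G)=\alpha+t$.

Since $|S|\ge t$, we can assign to each $v\in S$ a perfect matching $M_v$ between
$J$ and $J'$ so that all edges between $J$ and $J'$ are used.  The triangles
$e\cup\{v\}$ for $v\in S$ and $e\in M_v$ cover $R$ with valencies at most
$\alpha-1$.  Add the singletons and a matching of size $t+1$, which exists because
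$\nu(K_{t,t,t})=\floor{3t/2}$.  We obtain an $(\alpha+1,m-t-1)$-base.  Since
$\alpha+1\le\beta(G)-1$ and $m-t-1=\beta(G)-2$, lifting it contradicts tightness.
\end{proof}

\begin{lemma}\label{four}
If $g(G)=4$ and $\alpha\ge\omega$, then $\lcc(G)\le\alpha+1$, so $G$ is not tight.
\end{lemma}
\begin{proof}
Here $m=\alpha+3$.  Since $G$ is not complete, $n=\alpha+\omega+3\ge6$.  Thus $G$
or $\Gb$ has a triangle, and $\alpha\ge3$.  If $\nu(R)\ge3$, then the Matching
Bound provides an $(\alpha+1,\alpha)$-base.  Otherwise, Lemma~\ref{structure}
leaves three cases.  In each we apply the Lifting Lemma.

{\it Case 1: $R$ has a triangle $T$ and an edge $xy$ disjoint from it.}
Let $Z$ consist of the other $\alpha-2$ vertices of $R$.  Since $\nu(R)\le2$,
every edge of $R$ meeting $Z$ has its other endpoint in $\{x,y\}$.  Put into $\cF$
these edges, the singletons of $Z$, and the nonempty subsets of $T$ and of
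$\{x,y\}$.

If both $x$ and $y$ have neighbors in $T$, then $\nu(R)\le2$ implies that no edge
of $R$ meets $Z$.  In this event, add $\{a\}\cup(N(a)\cap\{x,y\})$ for each
$a\in T$ adjacent to $x$ or $y$; now $x$ and $y$ have valency at most $5$.
Otherwise, say $y$ has no neighbor in $T$, and add $\{x\}\cup(N(x)\cap T)$; now
$x$ and $y$ have valency at most $3+|Z|$, which is $\alpha+1$.  In both events
$\cF$ is a cover of $R$, with valencies at most $5$ on $T$ and at most $3$ on $Z$.

Each $u\in K$ selects the singletons in $N(u)\cap Z$ and the nonempty sets among
$N(u)\cap T$ and $N(u)\cap\{x,y\}$.  It selects at most $\alpha$ members, so we are
done if $\alpha\ge4$.  If $\alpha=3$, then $\omega=3$.  Now $x$ and $y$ each have at
most two neighbors in $T$, so their valencies are at most $4$.  Also each vertex of
$T$ has at most two neighbors in $K$.  After we discard the proper subsets of $T$
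that are not selected, the valencies on $T$ are at most $4$.

{\it Case 2: $R$ consists of a clique $abcd$ and a set $Z$ of $\alpha-1$ isolated
vertices.}
Here $\alpha\ge\omega\ge4$.  Let $\cF$ consist of the singletons and $ab$, $cd$,
$abcd$; its valencies are at most $3$.  A vertex $u\in K$ having a neighbor in $Z$
selects the singletons in $N(u)\cap Z$ and the nonempty sets among
$N(u)\cap\{a,b\}$ and $N(u)\cap\{c,d\}$.  By Observation~\ref{indep}, any other
vertex of $K$ is adjacent to all of $a,b,c,d$; it selects $\{a\}$, $\{b\}$, $ab$,
and $cd$.

Let $U$ be the set of vertices that select more than $\alpha$ members.  Each of
them selects exactly $\alpha+1$, including all singletons of $Z$ and a nonempty
subset of $\{a,b\}$.  Hence it shares a member with every other vertex of $K$, as
the Lifting Lemma requires.

{\it Case 3: $R$ consists of a cycle $v_1v_2v_3v_4v_5$ and a set $Z$ of $\alpha-2$
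isolated vertices.}
Let $\cF$ consist of the singletons and edges of $R$; its valencies are at most
$3$.  Every proper subset of the cycle is a union of at most two members, and the
whole cycle is the union of $\{v_1,v_2\}$, $\{v_3,v_4\}$, and $\{v_5\}$.  Thus every
proper subset of $V(R)$ is a union of at most $\alpha$ members.  Let $\mathcal P$
be the partition of $V(R)$ into these three sets and the singletons of $Z$.

Let $U$ consist of the vertices of $K$ adjacent to all of $R$.  They select the
$\alpha+1$ members of $\mathcal P$.  A vertex of $K-U$ having a neighbor in $Z$
selects at most $\alpha$ members, necessarily including a singleton of $Z$.  By
Observation~\ref{indep}, a vertex $u\in K$ with no neighbor in $Z$ has a neighbor
in each nonadjacent pair on the cycle.  Hence $N_R(u)$ contains three consecutive
vertices of the cycle, and therefore it contains some $F\in\mathcal P$.  Let $u$
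select $F$ and at most two members with union $N_R(u)-F$.  Now every vertex of
$K-U$ selects at most $\alpha$ members, one of which is in $\mathcal P$.
\end{proof}

\begin{theorem}\label{tight}
If $G$ is tight and $\alpha\ge\omega$, then $g(G)\in\{0,2\}$.
\end{theorem}
\begin{proof}
The gap is even.  If it is at least $4$, then repeated use of Lemma~\ref{cheap}
and Observation~\ref{descent} yields a tight graph with gap $4$ and the same
$\alpha$ and $\omega$.  This contradicts Lemma~\ref{four}.
\end{proof}

The corresponding statement for $\theta$ is easier and needs no comparison of
$\alpha$ with $\omega$.  We use it only for Theorem~\ref{equality}.

\begin{proposition}\label{thetatight}
If $\theta(G)=\beta(G)$, then $g(G)\in\{0,2\}$.
\end{proposition}
\begin{proof}
The gap is even.  If $xy\in E(R)$ and $G'=G-x-y$, then
$\beta(G)-1\le\theta(G')\le\beta(G')\le\beta(G)-1$, so $\theta(G')=\beta(G')$ and
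$g(G')=g(G)-2$.  It therefore suffices to prove $\theta(G)\le\alpha+1$ when
$g(G)=4$.  If $R$ contains three disjoint edges, a triangle and a disjoint edge,
or $K_4$, then $\theta(R)\le m-3=\alpha$, and we add $K$.  Otherwise, by
Lemma~\ref{structure}, $R$ is as in Case~3 of Lemma~\ref{four}.  As shown there
using only Observation~\ref{indep}, each vertex of $K$ is adjacent to all of some
member of $\mathcal P$, so it can be added to that member.
\end{proof}

\section{Extremal Values for Complementary Graphs}

Tight graphs with gap $2$ exist; the wheel with five spokes is one.  To exclude
this last value of the gap we must use both $G$ and $\Gb$.  We first record what
tightness of $G$ alone implies.

\begin{lemma}\label{two}
If $G$ is tight and $g(G)=2$, then $R$ consists of a triangle or a nontrivial star
together with isolated vertices, and some maximum independent set of $G$ meets $K$.
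\end{lemma}
\begin{proof}
Here $m=\beta(G)=\alpha+1$, so $R$ has an edge.  If $\nu(R)\ge2$, then the Matching
Bound gives an $(\alpha,\alpha-1)$-base, contradicting tightness.  Hence
$\nu(R)=1$, which is the first claim.

If the nontrivial component is a triangle, then $\alpha(R)=\alpha-1$, so every
maximum independent set meets $K$.  If it is a star, then the endpoints of an edge
$xy$ in it have no common neighbor in $R$.  By Lemma~\ref{light}, $xy$ is cheap.
By Observation~\ref{descent}, $G-x-y$ has an independent set of size $\alpha$, and
only $\alpha-1$ of its vertices can lie outside $K$.
\end{proof}

\begin{theorem}\label{NGthm}
If $G$ is an $n$-vertex graph, then $\lcc(G)+\lcc(\Gb)\le n$.
\end{theorem}
\begin{proof}
Suppose not.  Then $n\ge2$, and by Corollary~\ref{plusone} both $G$ and $\Gb$ are
tight.  Theorem~\ref{tight} applies to one of them, so their common gap is $0$ or
$2$.  Since $G$ and $\Gb$ cannot both have dominating vertices, Lemma~\ref{split}
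shows that the gap is $2$.  Thus $\alpha,\omega\ge2$, and
\[
\lcc(G)=\alpha+1\qquad\text{and}\qquad\lcc(\Gb)=\omega+1 .
\]

By Lemma~\ref{two}, some maximum independent set $I$ meets $K$, in a single vertex
$k$.  Exactly two vertices, $x$ and $y$, lie outside $K\cup I$.  Interchanging $G$
with $\Gb$ (and $K$ with $I$) if necessary, we may assume $xy\in E(G)$.  Let
$I'=I-\{k\}$ and $K'=K-\{k\}$.

{\it Case 1: Some vertex $u\in K$ is adjacent in $G$ to all of $I'$.}
Since $I'\ne\nul$, we have $u\in K'$.  For the rest of this case we work in $\Gb$,
which has maximum clique $I$ and independence number $\omega$.  The vertex $u$ has
no neighbor in $I$.  The graph $\Gb-I$ is bipartite, with partite sets $K'$ and
$\{x,y\}$.  Let $\cF$ consist of its edges and all its singletons except $\{u\}$.
The valencies of $x$ and $y$ are at most $\omega$, and that of $u$ is at most $2$.
Any other vertex of $K'$ has valency at most $3$, and it exists only when
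$\omega\ge3$.  Thus all valencies in $\cF$ are at most $\omega$.

Let $S=(K'-\{u\})\cup\{x,y\}$.  This set has size $\omega$ and contains all
neighbors of $I$ outside $I$.  If $S$ contains an edge, then every subset of $S$ is
a union of at most $\omega-1$ members of $\cF$.  If $S$ is independent, then
Observation~\ref{indep} applies.  Either way, the Lifting Lemma gives
$\lcc(\Gb)\le\omega$, a contradiction.

{\it Case 2: Every vertex of $K$ has a nonneighbor in $I'$ in $G$.}
Note that $V(R)=I'\cup\{x,y\}$.  If $R$ has no dominating vertex, then its edges
and singletons form a cover with valencies at most $\alpha$.  Each vertex of $K$
selects at most $\alpha-2$ singletons of $I'$ and at most one subset of $\{x,y\}$,
so $\lcc(G)\le\alpha$.  Hence $R$ has a dominating vertex, and by Lemma~\ref{two}
it is a star or a triangle.

If $R$ is a star, then we may assume that its center is $x$.  Its set $J$ of leaves
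contains $I'$ and has size $\alpha$, so each vertex of $K$ has between $1$ and
$\alpha-1$ neighbors in $J$.  Let $\cF$ consist of the edges of $R$ and the
singletons of $J$; its valencies are at most $\alpha$.  For each neighbor $j\in J$,
a vertex of $K$ selects $\{x,j\}$ if it is adjacent to $x$ and $\{j\}$ if not.
Again $\lcc(G)\le\alpha$.

If $R$ is a triangle, then $\omega\ge3$, and $\Gb$ is bipartite with partite sets
$K$ and $V(R)$.  Its maximum degree is at most $\omega$, so covering it by single
edges gives $\lcc(\Gb)\le\omega$.  This final contradiction completes the proof.
\end{proof}

\begin{example}\label{sharp}
Given $p\ge2$ and $q\ge1$, form $G$ from a clique $K$ of size $q+1$ by attaching
$p-1$ leaves to one vertex $u$.  Thus $n=p+q$.  The neighborhood of $u$ contains an
independent set of size $p$, so $\lcc(G)\ge p$.  In $\Gb$, each of the added
vertices is adjacent to all of the independent set $K-\{u\}$, so $\lcc(\Gb)\ge q$.
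By Theorem~\ref{NGthm}, both are equalities.  Since $\alpha=p$ and $\omega=q+1$,
equality also holds in Theorem~\ref{main}.
\qed
\end{example}

\begin{corollary}
For $n\ge3$, every pair of positive integers with sum $n$ equals
$(\lcc(G),\lcc(\Gb))$ for some $n$-vertex graph $G$, and the maximum of
$\lcc(G)\lcc(\Gb)$ over $n$-vertex graphs is $\floor{n^2/4}$.
\qed
\end{corollary}

We now determine the extremal graphs for the second inequality in
Corollary~\ref{plusone}.  The need for a dominating vertex was shown by
Davoodi~\cite{Dav}; our argument recovers it along the way.

\begin{theorem}\label{equality}
For an $n$-vertex graph $G$ with $n\ge2$, we have $\lcc(G)+\chi(G)=n+1$ if and only
if $G$ has a dominating vertex and $\chi(G)+\chi(\Gb)=n+1$.
\end{theorem}
\begin{proof}
{\it Sufficiency:}
In any cover, the cliques through a dominating vertex have union $V(G)$.  Hence
$\lcc(G)\ge\theta(G)=n+1-\chi(G)$, and Corollary~\ref{plusone} gives equality.

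{\it Necessity:}
By Corollary~\ref{plusone}, $G$ is tight and $\chi(G)=\theta(\Gb)=\beta(\Gb)$.  We
must show that $G$ has a dominating vertex and that $\theta(G)=\beta(G)$.
Proposition~\ref{thetatight}, applied to $\Gb$, gives $g(G)\in\{0,2\}$.  If
$g(G)=0$, then $\alpha\le\theta(G)\le\beta(G)=\alpha$, and Lemma~\ref{split}
provides the vertex.  Hence we may assume $g(G)=2$, so $\lcc(G)=\alpha+1$ and
$\chi(G)=\omega+1$.

For $v\in V(R)$, let $L(v)=K-N(v)$.  There is no proper coloring of $R$ from these
lists, since giving each vertex of $K$ its own name as a color would extend it to
an $\omega$-coloring of $G$.  On the other hand, the lists of any clique $Q$ in $R$
contain at least $|Q|$ colors in total, because $K$ is a maximum clique.  By Hall's
Theorem, each complete component of $R$ can be colored.  Thus by Lemma~\ref{two}
the nontrivial component of $R$ is a star.  Let $x$ be its center, and let
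$J=V(R)-\{x\}$, an independent set of size $\alpha$.

For each $\ell\in L(x)$, some leaf of the star has list $\{\ell\}$, since otherwise
we could give $x$ color $\ell$ and finish the coloring.  Such a leaf forms a clique
with $x$, so $|L(x)|\ge2$.  Fix such leaves $j_1$ and $j_2$ for two distinct colors
in $L(x)$.  Every neighbor of $x$ in $K$ is adjacent to both $j_1$ and $j_2$, and
every nonneighbor of $x$ in $K$ has a nonneighbor in $J$.  Therefore the set $U$ of
vertices of $K$ adjacent to all of $J$ consists of dominating vertices of $G$.

Let $\cF$ consist of the edges of $R$ and the singletons of $J$; its valencies are
at most $\alpha$.  Each $v\in K$ selects the singletons in $N(v)\cap J$, except that
if $v$ is adjacent to $x$, then for one leaf $j\in N(v)$ it selects $\{x,j\}$ in
place of $\{j\}$.  Thus $|\cF_v|=|N(v)\cap J|$.  If $U=\nul$, then lifting gives
$\lcc(G)\le\alpha$.  Hence $G$ has a dominating vertex.

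Suppose finally that $\theta(G)=\alpha$.  Partition $V(G)$ into cliques $Q_j$ for
$j\in J$, with $j\in Q_j$, and say $x\in Q_i$.  Let the vertices of $U$ and of
$K\cap Q_i$ select $\{x,i\}$.  Any other vertex $v\in K$ lies in some $Q_j$ with
$j\ne i$.  If $v$ is adjacent to $x$, then let it select $\{x,j'\}$ with
$j'\in\{j_1,j_2\}-\{j\}$; in any case $v$ selects $\{j\}$.  Each vertex of $U$
selects $\{x,i\}$ and all $\{j\}$ with $j\ne i$, so it shares a member with every
other vertex of $K$.  The Lifting Lemma now gives $\lcc(G)\le\alpha$.  This
contradiction shows that $\theta(G)=\alpha+1=\beta(G)$.
\end{proof}

This description can be made explicit.  By a theorem of Finck~\cite{Fin},
$\chi(G)+\chi(\Gb)=n+1$ if and only if $V(G)$ splits into a clique, an independent
set (either possibly empty), and a set inducing $K_1$ or $C_5$ whose vertices are
adjacent to all of the clique and none of the independent set.

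We have not determined all graphs attaining equality in Theorem~\ref{NGthm}.  The
path $P_4$ shows that they need not have a dominating vertex or an isolated vertex.

\end{document}
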